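\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ee{\varepsilon}
\def\Om{\Omega}
\def\pa{\partial}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\DeclareMathOperator{\dv}{div}

\newcommand{\SE}{\setcounter{equation}{0} \section}
\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{rem}[theo]{\bf Remark}

\begin{document}

\title{\bf{Shear flows of an ideal fluid and a Liouville property of the pressure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Hamel and Nadirashvili: a steady ideal flow in a planar strip, tangent to the walls and with speed bounded away from zero, is a shear flow. No upper bound on the speed is assumed. Bernoulli's law bounds the pressure from above, and a single test function in a linear equation then shows that the pressure is constant. The companion theorem for bounded flows in a half-plane follows from the same equation.
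\end{abstract}

{\small AMS 2020 Classification: 76B03; 35Q31; 35B53}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\SE{Introduction and main results}\label{intro}

The velocity $v=(v_1,v_2)$ and the pressure $p$ of an ideal incompressible fluid in steady motion in a planar domain $\Om$ obey the Euler equations
\beq\label{euler}
\left\{\begin{array}{ll}
v\cdot\nabla v+\nabla p=0 & \hbox{in }\Om,\vspace{3pt}\\
\dv v=0 & \hbox{in }\Om.
\end{array}\right.
\eeq
Here $\Om$ will be either the strip or the half-plane
$$\Om_2=\R\times(0,1),\qquad \R^2_+=\R\times(0,+\infty),$$
and a shear flow is a flow of the form $v(x)=(v_1(x_2),0)$. We take $v\in C^1(\overline{\Om})$, which means that $v$ and its first derivatives are continuous up to the boundary, with no uniform bound. The first equation then gives $p\in C^1(\overline{\Om})$, and~\eqref{euler} holds in $\overline{\Om}$.

Our main purpose is a simple proof of the following result, which Hamel and Nadirashvili \cite[Theorem~1.1]{hn1} established for flows of class $C^2(\overline{\Om_2})$.

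\begin{theo}\label{th1}
Let $v\in C^1(\overline{\Om_2})$ solve~\eqref{euler}, with $v_2=0$ on $\pa\Om_2$ and $\inf_{\Om_2}|v|>0$. Then
$$v(x)=(v_1(x_2),0)\ \hbox{ in }\overline{\Om_2}.$$
\end{theo}

Nothing is assumed about the growth of $v$ as $x_1\to\pm\infty$. The lower bound, on the other hand, cannot be weakened to $|v|>0$, as is shown in~\cite{hn1} by the flow with stream function $e^{x_1}\sin(\pi x_2)$.

We also obtain the half-plane theorem \cite[Theorem~1.3]{hn1}.

\begin{theo}\label{th2}
Let $v\in C^1(\overline{\R^2_+})$ solve~\eqref{euler}, with $v_2=0$ on $\pa\R^2_+$ and
\beq\label{hyp}
0<\inf_{\R^2_+}|v|\le\sup_{\R^2_+}|v|<+\infty.
\eeq
Then $v(x)=(v_1(x_2),0)$ in $\overline{\R^2_+}$.
\end{theo}

In both theorems $v_1$ keeps a strict sign, since it is continuous and $|v_1|=|v|>0$.

\begin{rem}{\rm It is asked in~\cite{hn1} whether~\eqref{hyp} may be replaced by positive lower and upper bounds for $|v|$ in each strip $\R\times(0,A)$. It may not. Put $v_1-iv_2=\exp(\sin(x_1+ix_2))$. This field is divergence free and irrotational, so it solves~\eqref{euler} with $p=-|v|^2/2$. Its speed $\exp(\sin x_1\cosh x_2)$ has the required bounds, and $v(x_1,0)=(e^{\sin x_1},0)$ is tangential but not constant.}
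\end{rem}

Let us recall the known proofs. In~\cite{hn1}, a continuation argument shows that every streamline runs from one end of the strip to the other. The stream function is then found to solve a semilinear elliptic equation, and its symmetry comes from a monotonicity theorem of~\cite{bcn} and the sliding method~\cite{bn}. Later work uses the angle of the flow, which solves a linear equation~\cite{gxx,hn2}. The closest to ours is that of Gui, Li, Xie and Xu~\cite{glxx}, who start from the conjugate equation
\beq\label{eqp}
\dv\Big(\frac{\nabla p}{|v|^2}\Big)=0.
\eeq
They give a concise proof of both theorems for {\it bounded} flows, even of class $H^1_{loc}$. Calder\'on--Zygmund theory puts $p$ in BMO, the John--Nirenberg and Caccioppoli inequalities give $\nabla p\in L^2$, and the maximum principle concludes. For unbounded flows in the strip they refer to~\cite{hn1}. Gui, Wang, Xu and Yang~\cite{gwxy} have since shown, through total curvature estimates, that a $C^1$ flow in the strip is a shear flow as soon as almost all its regular streamlines join the two ends. The shortest route to the full statement of~\cite{hn1} that we can assemble from these papers has three stages: the streamline analysis of~\cite{hn1}, the $W^{2,q}$ estimates of \cite[Lemma~2.1]{gwxy} to bound $v$, and then the argument of~\cite{glxx}.

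The point of the present proof is that $v$ need not be estimated at all. The coefficient $|v|^{-2}$ in~\eqref{eqp} is bounded by hypothesis, and in a strip this forces any solution which is bounded {\it from above} to be constant. Such a bound is supplied by Bernoulli's law, because $p\le p+|v|^2/2$, once every streamline is known to meet one fixed cross section. This last fact takes a few lines with the normalized gradient flow, the classical deformation of Morse theory~\cite{m}. We use only the Cauchy--Lipschitz and implicit function theorems, integration by parts and the Cauchy--Schwarz inequality. In particular, the results of~\cite{hn1} on semilinear equations are neither used nor reproved.

Several ingredients are borrowed. Equation~\eqref{eqp} and the reflection across the walls are in \cite[Lemmas~3.1 and~2.1]{glxx}, and the identity behind~\eqref{eqp} is in~\cite{gxx}. That the streamlines cross the strip is proved in~\cite{hn1}, and that the level sets of the stream function are connected is proved for flows in the plane in~\cite{hn2}, both times by longer arguments. Bounds are carried along streamlines from a cross section in~\cite{hn1} for the stream function and in~\cite{gwxy} for the vorticity. The cut-off arguments are of the kind used in~\cite{ac,bcn}.

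Section~\ref{sec2} contains the whole proof of Theorem~\ref{th1}. Theorem~\ref{th2} is proved in Section~\ref{sec3}. There we show, as in~\cite{glxx}, that $\nabla p\in L^2$, but an integration from the wall takes the place of the BMO theory.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\SE{Proof of Theorem~\ref{th1}}\label{sec2}

We begin with the weak form of~\eqref{eqp}, stated for both domains. Let $C^1_c(\overline{\Om})$ be the space of $C^1(\overline{\Om})$ functions with bounded support. These functions need not vanish on $\pa\Om$.

\begin{lem}\label{lem1}
Let $\Om=\Om_2$ or $\R^2_+$, and let $v\in C^1(\overline{\Om})$ solve~\eqref{euler}, with $v_2=0$ on $\pa\Om$ and $|v|>0$ in $\overline{\Om}$. Then
\beq\label{weak}
\int_\Om\frac{\nabla p\cdot\nabla\varphi}{|v|^2}=0\ \hbox{ for all }\varphi\in C^1_c(\overline{\Om}).
\eeq
Moreover, if $p$ is constant, then $v$ is a shear flow.
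\end{lem}

\noindent{\bf{Proof.}} As $\overline{\Om}$ is simply connected, we can write $v=|v|(\cos\theta,\sin\theta)$ with $\theta\in C^1(\overline{\Om})$. On each boundary line, $\theta$ takes its values in $\pi\Z$ and is therefore constant. Using $\pa_1v_1=-\pa_2v_2$ in the first equation of~\eqref{euler}, we get
\beq\label{conj}
\begin{array}{rcccl}
\pa_1p & = & v_1\pa_2v_2-v_2\pa_2v_1 & = & |v|^2\,\pa_2\theta,\vspace{3pt}\\
\pa_2p & = & v_2\pa_1v_1-v_1\pa_1v_2 & = & -|v|^2\,\pa_1\theta.
\end{array}
\eeq
By density, it is enough to prove~\eqref{weak} for smooth $\varphi$. The integrand is then equal to $\pa_2(\theta\,\pa_1\varphi)-\pa_1(\theta\,\pa_2\varphi)$. Its integral is a sum of terms $\pm\int_\R\theta\,\pa_1\varphi\,dx_1$, one for each boundary line, and these vanish because $\theta$ is constant there.

If $p$ is constant, then so is $\theta$ by~\eqref{conj}. Hence $v_2=0$ everywhere, and $\pa_1v_1=-\pa_2v_2=0$.\hfill$\Box$\medskip

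For the rest of this section, $v$ is as in Theorem~\ref{th1} and $\ee=\inf_{\Om_2}|v|>0$. A streamline is a maximal trajectory of $\dot x=v(x)$.

\begin{lem}\label{lem2}
Every streamline in $\overline{\Om_2}$ meets the segment $S=\{0\}\times[0,1]$.
\end{lem}

\noindent{\bf{Proof.}} Extend $v$ to $\R^2$ so that, in the variable $x_2$, $v_1$ is even, $v_2$ is odd and both are $2$-periodic. Since $v_2=0$ on $\pa\Om_2$, the extension is locally Lipschitz continuous. It is divergence free, it satisfies $|v|\ge\ee$, and each line $\{x_2=k\}$ with $k\in\Z$ is a streamline. The stream function
$$u(x_1,x_2)=-\int_0^{x_2}v_1(x_1,s)\,ds$$
is of class $C^1(\R^2)$, with $\nabla u=(v_2,-v_1)$. By the symmetries of $v_1$,
\beq\label{kc}
u(0,k)=k\,u(0,1)\ \hbox{ for all }k\in\Z.
\eeq
Since $\nabla u$ is nonzero and orthogonal to $v$, the implicit function theorem shows that the streamlines are the connected components of the level sets of $u$.

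The vector field $\nabla u/|\nabla u|^2$ is locally Lipschitz continuous and bounded by $1/\ee$. Its flow $\Phi_t(x)$ is thus defined and continuous for all $(t,x)\in\R\times\R^2$, and $u(\Phi_t(x))=u(x)+t$. For each $\lambda\in\R$, the continuous map
$$x\mapsto\Phi_{\lambda-u(x)}(x)$$
sends $\R^2$ into the level set $\{u=\lambda\}$ and fixes every point of that set. Therefore each level set is connected, that is, it is a single streamline.

The two walls are distinct streamlines, so $u(0,1)\neq u(0,0)=0$. By~\eqref{kc}, $u$ then takes every real value on the axis $\{x_1=0\}$. Hence every streamline meets this axis. A streamline through a point of $\overline{\Om_2}$ cannot cross the walls, so it meets the axis in $S$.\hfill$\Box$\medskip

\noindent{\bf{End of the proof of Theorem~\ref{th1}.}} The Bernoulli function $B=p+|v|^2/2$ is constant along streamlines, since $v\cdot\nabla B=v\cdot(\nabla p+v\cdot\nabla v)=0$. Lemma~\ref{lem2} yields
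$$p\le B\le K:=\max_SB\ \hbox{ in }\overline{\Om_2}.$$
Fix $\zeta\in C^1_c(\R)$ with $\zeta=1$ in $[-1,1]$, and let $\eta(x)=\zeta(x_1/R)$ for $R>0$. The choice $\varphi=e^p\eta^2$ in~\eqref{weak} gives
$$\int_{\Om_2}\frac{e^p}{|v|^2}\,\eta^2|\nabla p|^2=-2\int_{\Om_2}\frac{e^p}{|v|^2}\,\eta\,\nabla p\cdot\nabla\eta.$$
By the Cauchy--Schwarz inequality,
$$\int_{\Om_2}\frac{e^p}{|v|^2}\,\eta^2|\nabla p|^2\le4\int_{\Om_2}\frac{e^p}{|v|^2}\,|\nabla\eta|^2\le\frac{4\,e^K}{\ee^2R}\int_\R(\zeta')^2.$$
Letting $R\to+\infty$, we find that $\nabla p=0$ in $\Om_2$. By Lemma~\ref{lem1}, $v$ is a shear flow.\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\SE{Proof of Theorem~\ref{th2}}\label{sec3}

Now let $v$ be as in Theorem~\ref{th2}, with $0<\ee\le|v|\le M$ in $\overline{\R^2_+}$. The only streamline we need is the wall. The function $p+|v|^2/2$ is constant along it, and we normalize $p$ so that this constant is $0$.

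\begin{lem}\label{lem3}
There are $b\in C(\overline{\R^2_+})$ and $W\in C^1(\overline{\R^2_+})$ such that
$$p=b-\pa_1W,\quad |b|\le2M^2\ \hbox{ and }\ |W|\le M^2x_2\ \hbox{ in }\overline{\R^2_+}.$$
\end{lem}

\noindent{\bf{Proof.}} Since $\dv v=0$, the vertical component of the first equation of~\eqref{euler} reads $\pa_2(p+v_2^2)=-\pa_1(v_1v_2)$. Integrate it in $x_2$ from the wall, where $v_2=0$ and $p=-v_1^2/2$. This gives the claim with
$$b(x)=-\frac{v_1(x_1,0)^2}{2}-v_2(x)^2,\qquad W(x)=\int_0^{x_2}(v_1v_2)(x_1,s)\,ds.\eqno{\Box}$$

\noindent{\bf{End of the proof of Theorem~\ref{th2}.}} Fix $\zeta\in C^1_c(\R)$ with $0\le\zeta\le1$, $\zeta=1$ in $[-1,1]$ and $\zeta=0$ outside $[-2,2]$. For $R>0$, set
$$\eta(x)=\zeta(|x|/R),\qquad N=\|\eta\,p\|_{L^2(\R^2_+)},\qquad J=\|\eta^2\nabla p\|_{L^2(\R^2_+)},$$
and $E_R=\{x\in\R^2_+,\ |x|>R\}$. Below, $C$ stands for various constants independent of $R$.

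The choice $\varphi=\eta^4p$ in~\eqref{weak} gives
$$\int_{\R^2_+}\frac{\eta^4|\nabla p|^2}{|v|^2}=-4\int_{\R^2_+}\frac{\eta^3p\,\nabla p\cdot\nabla\eta}{|v|^2}.$$
We have $|\nabla\eta|\le C/R$, and $\nabla\eta=0$ in $\R^2_+\setminus E_R$. The bounds on $|v|$ and the Cauchy--Schwarz inequality then yield
\beq\label{cacc}
J^2\le\frac{CN}{R}\,\|\eta^2\nabla p\|_{L^2(E_R)},\ \hbox{ and in particular }\ J\le\frac{CN}{R}.
\eeq

Next, we multiply the identity of Lemma~\ref{lem3} by $\eta^2p$ and integrate by parts in $x_1$, which produces no boundary term:
$$N^2=\int_{\R^2_+}\eta^2p\,b+\int_{\R^2_+}W\,\big(\eta^2\pa_1p+2\,\eta\,p\,\pa_1\eta\big).$$
On the half-disk $\R^2_+\cap\{|x|<2R\}$, the $L^2$ norms of $b$ and $W$ are at most $CR$ and $CR^2$ respectively. Together with~\eqref{cacc}, this gives
$$N^2\le CRN+CR^2\Big(J+\frac{N}{R}\Big)\le CRN,$$
that is, $N\le CR$.

It follows from~\eqref{cacc} that $J\le C$ for every $R$, whence $\nabla p\in L^2(\R^2_+)$. The first inequality in~\eqref{cacc} now shows that
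$$\int_{\R^2_+\setminus E_R}|\nabla p|^2\le J^2\le C\,\|\nabla p\|_{L^2(E_R)}\to0\ \hbox{ as }R\to+\infty.$$
Thus $p$ is constant, and $v$ is a shear flow by Lemma~\ref{lem1}.\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
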